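\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Intersection Local Time for two Independent Fractional Brownian
Motions: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nualart and Ortiz-Latorre showed that two independent fractional Brownian
motions in $\mathbb{R}^{d}$ with Hurst parameter $H$ have an intersection
local time in $L^{2}$ exactly when $Hd<2$, and that otherwise the mean and the
variance of its approximations diverge. We give a short, self-contained proof.
The subadditivity of $r\mapsto r^{H}$ and Heron's formula for the area of a
triangle bound the second moment by a constant times the square of the first.

\textbf{Mathematics Subject Classification MSC2020: }60G22, 60G15, 60J55.
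\end{abstract}

\section{Introduction}

Fix $H\in(0,1)$, $T>0$ and an integer $d\geq1$. Throughout, $B^{H}$ and
$\widetilde{B}^{H}$ are independent fractional Brownian motions in
$\mathbb{R}^{d}$. Thus their $2d$ coordinates are independent, continuous,
centered Gaussian processes, each with covariance
\[
R_{H}(s,t)=\frac{1}{2}\left(t^{2H}+s^{2H}-|t-s|^{2H}\right).
\]
Their intersection local time is the formal integral of
$\delta_{0}(B_{t}^{H}-\widetilde{B}_{s}^{H})$ over $[0,T]^{2}$. To define it,
one replaces $\delta_{0}$ by the Gaussian density
$p_{\varepsilon}(z)=(2\pi\varepsilon)^{-d/2}e^{-|z|^{2}/2\varepsilon}$ and asks
whether
\[
I_{\varepsilon}=\int_{0}^{T}\int_{0}^{T}
p_{\varepsilon}(B_{t}^{H}-\widetilde{B}_{s}^{H})\,ds\,dt
\]
has a limit in $L^{2}(\Omega)$ as $\varepsilon\downarrow0$.

The Brownian case goes back to Wolpert \cite{Wo} and to Geman, Horowitz and
Rosen \cite{GHR}. For general $H$ the question was settled by Nualart and
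Ortiz-Latorre \cite{NO}. The difficulty is to integrate a negative power of a
covariance determinant over $[0,T]^{4}$. They do this with a matrix
inequality, a Laplace transform, estimates of the incomplete gamma function
and an asymptotic analysis in polar coordinates. Oliveira, da Silva and Streit
\cite{OSS} carried that method over to unequal Hurst parameters.

Other proofs, which also reach more general results, rest on local
nondeterminism. Wu and Xiao \cite{WX} use the strong form due to Pitt
\cite{Pi}, and Chen, Wu and Xiao \cite{CWX} start from a two-point form. The
shortest earlier argument that we know is that of Guo, Hu and Xiao \cite{GHX},
specialized to the second moment. It separates the two motions by an
inequality for the determinant of a sum of matrices, applies local
nondeterminism to each motion, and integrates over simplices. The two-point
estimate needed there for a single motion can also be obtained by calculus;
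see Yan, Chen and Liu \cite{YCL}.

Our purpose is to give a more direct proof of the theorem of \cite{NO}, which
is stated there for $d\geq2$.

\begin{theorem}
\label{Main}
\begin{enumerate}
\item[$(i)$] For $Hd<2$, the variables $I_{\varepsilon}$ have a limit $I$ in
$L^{2}(\Omega)$ as $\varepsilon\downarrow0$.

\item[$(ii)$] For $Hd\geq2$, both $\mathbb{E}[I_{\varepsilon}]$ and
$\mathrm{Var}[I_{\varepsilon}]$ tend to $+\infty$ as $\varepsilon\downarrow0$.
\end{enumerate}
\end{theorem}

The idea is to keep the two motions together and to read the determinant as
the squared area of a triangle in $L^{2}(\Omega)$, up to a factor $4$. Because
$H<1$, the largest angle of this triangle stays away from $\pi$, so its area
is comparable to the product of its two shortest sides. This is Lemma
\ref{LemmaDet}. It replaces both the matrix inequality and the appeal to local
nondeterminism, and it reduces the fourfold integral to the one that gives the
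mean. Part $(i)$ then comes down to $\int_{0}^{T}t^{-Hd/2}dt<\infty$. The
argument also yields the explicit bound
\begin{equation}
\mathbb{E}[I^{2}]\leq9\,(1-4^{H-1})^{-d/2}\,(\mathbb{E}[I])^{2}.
\label{Reverse}
\end{equation}

The moment formulas below, the Cauchy criterion in $(i)$ and the use of
homogeneity in $(ii)$ come from \cite{NO}. That a power $H<1$ of a distance
admits no nearly flat triangles is known in metric geometry, and inequality
(\ref{Square}) is taken from Le Donne, Rajala and Walsberg
\cite[proof of Theorem 1.1]{LRW}; see also \cite{DT}. Our contribution is to
apply it to the intersection local time. No result from these papers is
assumed.

Section 2 contains the proof of Theorem \ref{Main}. The two lemmas that it
uses are proved in the Appendix.

\section{Intersection Local Time of $B^{H}$ and $\widetilde{B}^{H}$, Existence
and Divergence}

Put $Q=[0,T]^{2}$ and
\[
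\sigma(t,s)=\left(|t|^{2H}+|s|^{2H}\right)^{1/2},\qquad(t,s)\in\mathbb{R}^{2}.
\]
For $x=(t,s)$ and $y=(v,u)$ in $Q$, write
\[
\lambda=\sigma(x)^{2},\qquad\rho=\sigma(y)^{2},\qquad\nu=\sigma(x-y)^{2},
\]
and
\[
\mu=R_{H}(t,v)+R_{H}(s,u)=\tfrac{1}{2}(\lambda+\rho-\nu).
\]
Corresponding coordinates of $B_{t}^{H}-\widetilde{B}_{s}^{H}$ and
$B_{v}^{H}-\widetilde{B}_{u}^{H}$ have variances $\lambda$, $\rho$ and
covariance $\mu$.

If $Z$ and $N$ are independent centered Gaussian vectors in $\mathbb{R}^{n}$
and $N$ has density $f$, then $\mathbb{E}[f(Z)]$ is the density of $N-Z$ at the
origin, namely $(2\pi)^{-n/2}\det(\mathrm{Cov}\,Z+\mathrm{Cov}\,N)^{-1/2}$.
Applying this with $n=1$ and $n=2$ to each of the $d$ independent coordinates,
we get, for $\varepsilon,\eta>0$,
\begin{align}
\mathbb{E}[I_{\varepsilon}] &
=(2\pi)^{-d/2}\int_{Q}(\lambda+\varepsilon)^{-d/2}\,dx,\label{First}\\
\mathbb{E}[I_{\varepsilon}I_{\eta}] &
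=(2\pi)^{-d}\int_{Q^{2}}
\left((\lambda+\varepsilon)(\rho+\eta)-\mu^{2}\right)^{-d/2}dx\,dy.
\label{Second}
\end{align}

\begin{proof}[Proof of Theorem \ref{Main}]
Set $g=\sigma^{-d}$ and $G=\int_{Q}g(x)\,dx$.

$(i)$ Let $Hd<2$. Since $g(t,s)\leq|ts|^{-Hd/2}$, we have $G<\infty$. Lemma
\ref{LemmaDet}, with $\kappa=1-4^{H-1}>0$, gives
\[
(\lambda\rho-\mu^{2})^{-d/2}\leq\kappa^{-d/2}
\big[g(x)g(y)+g(x)g(x-y)+g(y)g(x-y)\big].
\]
When one of $x,y$ is fixed in $Q$, the integral of $g(x-y)$ over the other is
at most $\int_{[-T,T]^{2}}g=4G$. Hence
\[
A:=\int_{Q^{2}}(\lambda\rho-\mu^{2})^{-d/2}\,dx\,dy
\leq9\kappa^{-d/2}G^{2}<\infty.
\]
By (\ref{Second}) and dominated convergence,
$\mathbb{E}[I_{\varepsilon}I_{\eta}]\rightarrow(2\pi)^{-d}A$ as
$\varepsilon,\eta\downarrow0$. Therefore
$\mathbb{E}[(I_{\varepsilon}-I_{\eta})^{2}]\rightarrow0$, which proves $(i)$.
The limit has $\mathbb{E}[I^{2}]=(2\pi)^{-d}A$ and
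$\mathbb{E}[I]=(2\pi)^{-d/2}G$, so (\ref{Reverse}) holds as well.

$(ii)$ Let $Hd\geq2$. The function $g$ is positive and homogeneous of degree
$-Hd\leq-2$. So $G=\infty$ by Lemma \ref{LemmaHom}, and
$\mathbb{E}[I_{\varepsilon}]\rightarrow\infty$ by (\ref{First}) and monotone
convergence. Next, (\ref{First}) and (\ref{Second}) give
$\mathrm{Var}[I_{\varepsilon}]=(2\pi)^{-d}\int_{Q^{2}}\Psi_{\varepsilon}$,
where
\[
\Psi_{\varepsilon}
=\left((\lambda+\varepsilon)(\rho+\varepsilon)-\mu^{2}\right)^{-d/2}
-\left((\lambda+\varepsilon)(\rho+\varepsilon)\right)^{-d/2}\geq0.
\]
If $x\neq y$ and $s,t,u,v>0$, then $\lambda\rho-\mu^{2}>0$ by Lemma
\ref{LemmaDet}, and $\mu>0$ because $R_{H}>0$ on $(0,\infty)^{2}$. Thus
$\Psi_{\varepsilon}\rightarrow\Psi_{0}>0$ almost everywhere. As $\Psi_{0}$ is
homogeneous of degree $-2Hd\leq-4$, Fatou's lemma and Lemma \ref{LemmaHom}
yield
\[
\liminf_{\varepsilon\downarrow0}\mathrm{Var}[I_{\varepsilon}]
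\geq(2\pi)^{-d}\int_{Q^{2}}\Psi_{0}\,dx\,dy=\infty.
\]
\end{proof}

\section{Appendix}

It remains to prove the two lemmas. We keep the notation of Section 2.

\begin{lemma}
\label{LemmaDet}Let $x,y\in Q$, and let $a\leq b\leq c$ be the numbers
$\sigma(x)$, $\sigma(y)$, $\sigma(x-y)$ in increasing order. Then
\[
\lambda\rho-\mu^{2}\geq(1-4^{H-1})\,a^{2}b^{2}.
\]
\end{lemma}

\begin{proof}
Since $r\mapsto r^{H}$ is subadditive on $[0,\infty)$, all real $p,q$ satisfy
\begin{equation}
|p\pm q|^{2H}\leq\left(p^{2}+q^{2}+2|pq|\right)^{H}
\leq|p|^{2H}+|q|^{2H}+2^{H}|p|^{H}|q|^{H}.\label{Square}
\end{equation}
Summing over the two coordinates of $z,w\in\mathbb{R}^{2}$ and using the
Cauchy--Schwarz inequality, we find
\[
\sigma(z\pm w)^{2}\leq\sigma(z)^{2}+\sigma(w)^{2}+2^{H}\sigma(z)\sigma(w).
\]
Each of $x$, $y$, $x-y$ is a sum or a difference of the other two, so
$c^{2}-a^{2}-b^{2}\leq2^{H}ab$. Also $c^{2}-a^{2}-b^{2}\geq-a^{2}\geq-ab$.
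Hence $|a^{2}+b^{2}-c^{2}|\leq2^{H}ab$. Finally, the expression
\[
4(\lambda\rho-\mu^{2})=4\lambda\rho-(\lambda+\rho-\nu)^{2}
=2(\lambda\rho+\rho\nu+\nu\lambda)-\lambda^{2}-\rho^{2}-\nu^{2}
\]
is symmetric in $\lambda,\rho,\nu$ (this is Heron's formula). It therefore
equals $4a^{2}b^{2}-(a^{2}+b^{2}-c^{2})^{2}$, which is at least
$(4-4^{H})a^{2}b^{2}$.
\end{proof}

\begin{lemma}
\label{LemmaHom}If a measurable function $f$ on $[0,T]^{n}$ is almost
everywhere positive and homogeneous of degree $-k\leq-n$, then its integral is
infinite.
\end{lemma}

\begin{proof}
By scaling, $\int_{[0,T/2]^{n}}f=2^{k-n}\int_{[0,T]^{n}}f\geq\int_{[0,T]^{n}}f$.
If the last integral were finite, $f$ would vanish almost everywhere outside
$[0,T/2]^{n}$, contrary to the hypothesis.
\end{proof}

\end{document}
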